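\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

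\title{On the cohomology of tensor bundles\\ on the Hilbert scheme of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small Danila computed the cohomology of one tautological bundle, twisted by a determinant bundle $\cD_A$, on the Hilbert scheme $X^{[m]}$ of a smooth projective surface. We extend her theorem to the product of any number $l$ of tautological bundles with any number $k$ of duals of such bundles. For all $m$ and $A$, the cohomology is the abutment of a spectral sequence made of symmetric powers of $H^*(A)$ and of finitely many explicit spaces independent of $m$. If $A$ is sufficiently ample, independently of $m$, it vanishes in degrees $\ge\max(k,1)$, and this bound is optimal. For trivial $A$ we give a closed formula, in a stable range, for the cohomology of any product of tautological, tangent and cotangent bundles. For a K3 surface we determine all the cohomology of the $k$-th tensor power of the tangent bundle of $X^{[m]}$ when $m\ge 2k-1$.}

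\section{Introduction}

Throughout, $X$ is a smooth connected projective surface over $\C$, with canonical bundle $\omega_X$, irregularity $q$ and geometric genus $p_g$. The Hilbert scheme $X^{[m]}$ of subschemes of length $m$ comes with a universal subscheme $\Xi_m\subset X^{[m]}\times X$ and with the Hilbert--Chow morphism $\mu:X^{[m]}\to S^mX$. A vector bundle $F$ on $X$ defines the tautological bundle $F^{[m]}=\pr_{1*}(\cO_{\Xi_m}\otimes\pr_2^*F)$. A line bundle $A$ defines the determinant bundle $\cD_A$, the pull-back by $\mu$ of the descent of $A^{\boxtimes m}$ to $S^mX$. With symmetric powers taken in the graded sense, Danila's theorem for a line bundle $L$ reads
\begin{equation}\label{eq:danila}
H^*(X^{[m]},L^{[m]}\otimes\cD_A)\simeq H^*(L\otimes A)\otimes S^{m-1}H^*(A).
\end{equation}
In \cite[Th\'eor\`eme 1.1]{Da1} it is proved under ampleness hypotheses which put both sides in degree $0$. It is now known to hold without them (see \cite{Sc1}).

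We replace $L^{[m]}$ by an arbitrary mixed tensor product. Let $\bE=(E_1,\dots,E_k)$ and $\bF=(F_1,\dots,F_l)$ be lists of nonzero vector bundles on $X$, with $k,l\ge0$. Put $\bF^{[m]}=F_1^{[m]}\otimes\dots\otimes F_l^{[m]}$ and
$$N_m=(\bE^{[m]})^\vee\otimes\bF^{[m]}\otimes\cD_A .$$
Write $[l]=\{1,\dots,l\}$. For a finite set $I$, let $\cH_I(\bF)$ be the subsheaf of the bundle $\bigotimes_{t=1}^l\bigoplus_{i\in I}\pr_i^*F_t$ on $X^I$ which is generated over $U^I$, for each affine open $U\subset X$, by the sections
\begin{equation}\label{eq:gen}
\det(\pr_i^*s_t)_{i\in I,\,t\in S}\otimes\bigotimes_{t\notin S}\Big(\sum_{i\in I}\pr_i^*s_t\Big),
\qquad S\subset[l],\quad |S|=|I|,\quad s_t\in\Gamma(U,F_t).
\end{equation}
This sheaf is zero if $|I|>l$ or if $|I|=0<l$. It is $F_1\otimes\dots\otimes F_l$ if $|I|=1\le l$, and it is $\C$ if $|I|=l=0$. For $I\subset[r]$ we use the same symbol for its pull-back to $X^r$. Consider the graded spaces
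$$W_r=\Big(\bigoplus_{I\cup J=[r]}\Ext^*_{X^r}\big(\cH_I(\bE),\cH_J(\bF)\otimes A^{\boxtimes r}\big)\Big)^{\fS_r}.$$
They do not depend on $m$, and they vanish for $r>k+l$. Our first result is the following.

\begin{theorem}\label{thm:1}
For all $\bE,\bF,A$ and $m$ there is a spectral sequence
$$\bigoplus_{r=0}^{\min(m,k+l)}W_r\otimes S^{m-r}H^*(A)\ \Longrightarrow\ H^*(X^{[m]},N_m),$$
whose first page is written here with its total grading. It degenerates if $k,l\le1$. Moreover, there is an ample line bundle $A_0$, depending only on $X$, $\bE$ and $\bF$, such that if $A\otimes A_0^{-1}$ is nef then, for every $m$,

{\rm i)} $H^i(X^{[m]},N_m)=0$ for $i\ge\max(k,1)$;

{\rm ii)} $H^0(X^{[m]},N_m)\simeq\bigoplus_rW_r\otimes S^{m-r}H^0(A)$ if $k\le1$.

\noindent The bound in {\rm i)} is optimal for all $\bE$ and $\bF$: if $1\le k\le m$, then $H^{k-1}(X^{[m]},N_m)\ne0$ whenever $A$ is a sufficiently high power of an ample line bundle.
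\end{theorem}

For $(k,l)=(0,1)$ the only term is $W_1=H^*(F_1\otimes A)$, and we recover (\ref{eq:danila}).

\begin{corollary}\label{cor:1}
We have $\sum_m\chi(N_m)z^m=(1-z)^{-\chi(A)}\sum_{r=0}^{k+l}\chi(W_r)z^r$. If $\omega_X^{-1}\otimes A$ is ample, then $H^i(X^{[m]},N_m)=0$ for all $m$ and all $i>2(k+l)$.
\end{corollary}

The second assertion follows from Kodaira vanishing, since $W_r$ lies in degrees $\le2r$.

Allowing duals also gives access to the tangent bundle $T$ and the cotangent bundle $\Omega$ of $X^{[m]}$. For these we obtain a closed formula when $A$ is trivial. Fix $a,b\ge0$. To a cycle $c$ of a permutation of $[a+b]$, of length $r$ and containing $\alpha$ elements of $[a]$, we attach the graded space
$$V_c=\bigoplus_{p=0}^{\min(r,2)}H^*(X,\Omega_X^p\otimes\omega_X^{-\alpha})[p-r].$$

\begin{theorem}\label{thm:2}
Put $k=a+b$. The space $H^i(X^{[m]},T^{\otimes a}\otimes\Omega^{\otimes b}\otimes F_1^{[m]}\otimes\dots\otimes F_l^{[m]})$ is isomorphic to the part of degree $i$ of
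$$S^mH^*(\cO_X)\otimes\bigotimes_{t=1}^lH^*(F_t)\otimes\bigoplus_{\sigma\in\fS_k}\ \bigotimes_{c\text{ cycle of }\sigma}V_c$$
in each of the following cases:

{\rm i)} $X$ is arbitrary and $i\le2m-q-5k-3l$;

{\rm ii)} $p_g=0$, $m\ge2k+l+q$, and $i$ is arbitrary.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $X$ be a K3 surface and put $h=z^{-2}+22+z^2$. If $m\ge2k-1$, then
$$\sum_ih^i(X^{[m]},T^{\otimes k})z^i=\sum_{j=0}^k\binom kj(-z-z^{-1})^{k-j}\,(z^j+z^{j+2}+\dots+z^{2m-j})\prod_{s=0}^{j-1}(h+s).$$
\end{theorem}

\begin{corollary}
For a K3 surface $X$ and $m\ge4r-1$, the groups $\Ext^i(T^{\otimes r},T^{\otimes r})$ vanish for odd $i$. In particular $T$ is infinitesimally rigid for $m\ge3$.
\end{corollary}

Indeed $T\simeq\Omega$, and all exponents in Theorem \ref{thm:3} have the parity of $k$. For $(k,m)=(2,3)$ the formula gives $1+463z^2+463z^4+z^6$. For $(k,m)=(2,2)$, just outside the range, it gives $420z^2$, which is wrong in degree $0$. Rigidity for $m=2$ is due to Gavran \cite{Ga}.

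Several extensions of (\ref{eq:danila}) are known. Danila \cite{Da2} computed sections of tensor powers. Using \cite{BKR,Ha1,Ha2}, Scala \cite{Sc1} described the McKay transform of a product of tautological bundles, and computed the cohomology of $L^{[m]}\otimes L^{[m]}$ and of $\Lambda^lL^{[m]}\otimes\cD_A$. Products without duals are studied further in \cite{Kr2}. Vanishing theorems for $S^lL^{[m]}\otimes\cD_A$ with $m\le2$ or $l\le4$ are in \cite{Sc2}, and the rationality of series of Euler characteristics without duals is in \cite{Ar}. With duals, Krug settled the case $k=l=1$ \cite{Kr1} and that of two exterior powers of tautological bundles of line bundles \cite{Kr3}. The cohomology of $T$ and of $\Lambda^p\Omega\otimes\cD_A$ is computed in \cite{BFK,Fu}.

The proofs use the equivalence $\Psi$ of \cite{Kr3}. In Section \ref{sec:inc} we compute the transform of a product of universal ideal sheaves. As in \cite{Da1}, we work on a large open set and conclude by cohomology with support, here in the form of the uniqueness of coherent intermediate extensions \cite{AB}. The two identities so obtained are modelled on Macdonald--Koornwinder duality and on the identity of Garsia, Haiman and Tesler \cite{GHT}. Sections \ref{sec:dir} and \ref{sec:pf1} deduce Theorem \ref{thm:1}. Section \ref{sec:unit} extends to several factors the computations of Addington \cite{Ad} and Krug--Sosna \cite{KS} for one universal ideal sheaf. It uses a functor of the kind studied in \cite{Kr4}. In Section \ref{sec:pf2} we pass from the ideal sheaf to the tangent bundle, following the idea used for one factor in \cite{BFR}.

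\section{Preliminaries}

Notation: $D(Y)$ is the bounded derived category of coherent sheaves on $Y$, and $D_G(Y)$ is its equivariant version. Functors between these categories, including $\otimes$ and the dual $^\vee$, are derived. Points are closed points. A perfect complex has \emph{amplitude in $[a,b]$} at a point if its derived fibre there has cohomology only in degrees $a,\dots,b$. Equivalently, near that point it is isomorphic to a complex of vector bundles placed in these degrees. The upper bound alone means that its cohomology sheaves of degree $>b$ vanish near the point.

\subsection{Cohomology with support}

For $z\in X^N$ put $d(z)=N-\#\{z_1,\dots,z_N\}$. We stratify $X^N$ by the pattern of coincidences among the coordinates. The stratum through $z$ is smooth of codimension $2d(z)$.

\begin{lemma}\label{lem:ext}
Let $G\subset\fS_N$ be a subgroup and $U\subset X^N$ a $G$-stable open union of strata. Suppose that $C,C'\in D_G(X^N)$ have amplitude in $[-d(z),d(z)-2]$ at every $z\notin U$. If $C|_U\simeq C'|_U$, then $C\simeq C'$.
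\end{lemma}

\begin{proof}[Proof of the lemma]
Add the missing strata to $U$ one at a time, by increasing codimension. Each is closed in the open set so obtained. Along a missing stratum $\Sigma$ of codimension $2d$, the complex $C^\vee\otimes C'$ has amplitude $\ge2-2d$. The cohomology sheaves of a vector bundle with support in $\Sigma$ vanish in degrees $<2d$. Hence the hypercohomology of $C^\vee\otimes C'$ with support in $\Sigma$ vanishes in degrees $\le1$. It follows that $\Hom(C,C')\to\Hom(C|_U,C'|_U)$ is bijective, and it remains so on $G$-invariants. The same holds for the pairs $(C',C)$, $(C,C)$ and $(C',C')$. So an isomorphism over $U$ and its inverse extend to mutually inverse morphisms.
\end{proof}

\subsection{Computing invariants}\label{sec:inv}

If a finite group permutes the summands of $\bigoplus M_i$ transitively, the invariants of the sum are those of one summand under its stabilizer \cite[Lemme 2.2]{Da1}. We also need a basis for the symmetric powers of an algebra.

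Let $R=\C\oplus R^+$ be a finite-dimensional graded algebra, with $R^+$ in positive degrees, and fix an ordered homogeneous basis of $R^+$. For $u\in R^+$ put $\tilde u=\sum1\otimes\dots\otimes u\otimes\dots\otimes1$ in the algebra $S^mR=(R^{\otimes m})^{\fS_m}$. A \emph{monomial of length $j$} is a product $\tilde u_1\cdots\tilde u_j$, where $u_1\le\dots\le u_j$ are basis elements and no element of odd degree is repeated.

\begin{lemma}\label{lem:pbw}
The monomials of length $\le m$ form a basis of $S^mR$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Counting the tensor factors which lie in $R^+$ gives $S^mR=\bigoplus_{j\le m}S^jR^+$. For $j\le m$, the monomial $\tilde u_1\cdots\tilde u_j$ is a nonzero multiple of $u_1\cdots u_j\in S^jR^+$ plus terms in the $S^{j'}R^+$ with $j'<j$.
\end{proof}

\subsection{The McKay correspondence}

Let $B_n=(X^{[n]}\times_{S^nX}X^n)_{\rm red}$, with projections $\rho:B_n\to X^{[n]}$ and $p:B_n\to X^n$. We use the following known results.

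\begin{itemize}
\item[(M1)] The scheme $B_n$ is integral and Gorenstein, and $\rho$ is the quotient by $\fS_n$ and is finite and flat \cite{Ha1}. The fibre $p^{-1}(x)$ has dimension $d(x)$ \cite{Bri}. We write $P=\rho_*\cO_{B_n}$.
\item[(M2)] The functors $\Phi_n=p_*\rho^*:D(X^{[n]})\to D_{\fS_n}(X^n)$ and $\Psi_n=(\rho_*p^*\,\cdot\,)^{\fS_n}:D_{\fS_n}(X^n)\to D(X^{[n]})$ are equivalences (\cite{BKR,Ha1}, \cite[\S2]{Kr3}). They are not inverse to each other in general.
\item[(M3)] For $j\le n$, the quotient $B_n/\fS_{n-j}$ is the reduced subscheme of $X^{[n]}\times X^j$ defined by $x_1+\dots+x_j\le\mu(\xi)$. For $j=1$ it is $\Xi_n$ \cite[\S3.1]{Kr3}.
\item[(M4)] We have $\Phi_n(\cO)=\cO$. Applied to the first factor of $X^{[n]}\times X$, the functor $\Phi_n$ turns $\cO\to\cO_{\Xi_n}$ into the restriction from $X^n\times X$ to the reduced union of the diagonals $\{x_i=y\}$ (\cite[Theorem 2.1]{Ha2}, \cite{Sc1}).
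\end{itemize}

As in (M4), we apply $\Phi_n$ and $\Psi_n$ to one factor of a product with a smooth variety $Y$, on which another finite group may act. They remain equivalences. They commute with pull-back, proper direct image and tensor product in the direction of $Y$. In particular, functors acting on different factors commute.

Since $\mu$ is crepant, $\rho^*\omega_{X^{[n]}}\simeq p^*\omega_{X^n}$, so $\rho$ and $p$ have the same relative dualizing line bundle $\omega$. The inverse of $\Psi_n$ is its right adjoint. Grothendieck duality therefore gives
\begin{equation}\label{eq:dual}
\Psi_n^{-1}(C)=p_*(\rho^*C\otimes\omega),\qquad\Phi_n(C)^\vee\simeq\Psi_n^{-1}(C^\vee).
\end{equation}
The projection formula gives $\pr_{Y*}(\Psi_nC''\otimes C')\simeq\pr_{Y*}(C''\otimes\Phi_nC')^{\fS_n}$. Taking $C''=\Phi_n(C)^\vee$, we obtain for $C,C'\in D(X^{[n]}\times Y)$
\begin{equation}\label{eq:pair}
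\pr_{Y*}(C^\vee\otimes C')\simeq\pr_{Y*}\big(\Phi_n(C)^\vee\otimes\Phi_n(C')\big)^{\fS_n}.
\end{equation}

\begin{lemma}\label{lem:amp}
Let $(x,y)\in X^n\times Y$. If $C\in D(X^{[n]}\times Y)$ has amplitude in $[a,b]$ at all points $(\xi,y)$ with $\mu(\xi)=\sum x_i$, then $\Phi_nC$ and $\Psi_n^{-1}C$ have amplitude in $[a-d(x),b+d(x)]$ at $(x,y)$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Both complexes are direct images by $p$ of a twist of $\rho^*C$ by a line bundle, and $\dim p^{-1}(x)=d(x)$. This gives the upper bounds. By (\ref{eq:dual}), the lower bounds follow from the upper bounds for $C^\vee$.
\end{proof}

\section{The geometry of the incidence locus}\label{sec:inc}

Let $n,k\ge0$. We denote by $\cI_n$ the ideal of $\Xi_n$, and by $\cI_n^{(k)}$ the tensor product of its $k$ pull-backs to $X^{[n]}\times X^k$. Since $\cI_n$ and $\cO_{\Xi_n}$ are flat over $X^{[n]}$, this product is an ideal sheaf. In the same way we have $\cI_k^{(n)}$ on $X^n\times X^{[k]}$.

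A \emph{matching} is a subset $M\subset[n]\times[k]$ on which both projections are injective. It defines the smooth subvariety $\Delta_M\subset X^n\times X^k$ with equations $x_i=y_j$ for $(i,j)\in M$. Let $\cR=\cR_{n,k}$ be the complex with terms
$$\cR^j=\bigoplus_{|M|=j}\cO_{\Delta_M}\otimes\det\C^M .$$
The component $M\to M\cup\{e\}$ of the differential is restriction tensored with $e\wedge\cdot\,$. This complex is $\fS_n\times\fS_k$-equivariant, and its definition is symmetric in the two sets of points. In this section we prove:

\begin{proposition}\label{prop:match}
In $D_{\fS_n\times\fS_k}(X^n\times X^k)$ we have $\Psi_n^{-1}(\cI_n^{(k)})\simeq\Phi_k\Psi_k(\cR_{n,k})$.
\end{proposition}

For a point $(x,y)\in X^n\times X^k$, write $d=d(x,y)$. Let $e_x$ be the number of indices $i$ with $x_i\in\{y_1,\dots,y_k\}$, and $e_y$ the number of indices $j$ with $y_j\in\{x_1,\dots,x_n\}$. Counting distinct coordinates gives
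\begin{equation}\label{eq:d}
d\ge d(x)+e_y,\qquad d\ge d(y)+e_x .
\end{equation}
The sets $U_x=\{e_x\le1\}$ and $U_y=\{e_y\le1\}$ are open unions of strata. They are pulled back from $S^nX\times S^kX$, so all our functors can be restricted to them.

\begin{lemma}\label{lem:I}
At a point outside $U_y$, the complexes $\Phi_n(\cI_n^{(k)})$ and $\Psi_n^{-1}(\cI_n^{(k)})$ have amplitude in $[-d,d-2]$.
\end{lemma}

\begin{proof}[Proof of the lemma]
The sheaf $\cI_n$ is trivial outside $\Xi_n$ and has a locally free resolution of length one \cite[Lemme 4.2]{Da1}. So $\cI_n^{(k)}$ has amplitude in $[-e_y,0]$ at the points over $(\sum x_i,y)$. Lemma \ref{lem:amp} gives the interval $[-e_y-d(x),d(x)]$. We conclude by (\ref{eq:d}), since $e_y\ge2$.
\end{proof}

\begin{lemma}\label{lem:rec}
In $D_{\fS_n\times\fS_k}(X^n\times X^k)$ we have $\Phi_n(\cI_n^{(k)})\simeq\Phi_k(\cI_k^{(n)})$.
\end{lemma}

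\begin{proof}[Proof of the lemma]
Both sides map naturally to $\cO$. We claim that over $U_y$ these maps identify both of them with the ideal $\mathcal J$ of the reduced union of the diagonals $\Delta_{ij}=\{x_i=y_j\}$.

This is clear near a point with $e_y=0$. Near a point with $e_y=1$, let $y_j$ be the incident coordinate. Only the $j$-th factor of $\cI_n^{(k)}$ is nontrivial, so the claim for the left side is (M4). For the right side, note that $y_j$ differs from the other $y_{j'}$, and that these differ from all the $x_i$. Hence, over a neighbourhood of our point, $\rho^*\cI_k^{(n)}$ is the pull-back by $p$ of $\bigotimes_iI_{\Delta_{ij}}$. This product equals $\mathcal J$, because the $\Delta_{ij}$ with $j$ fixed are transverse. The claim follows from the projection formula and $\Phi_k(\cO)=\cO$.

By symmetry the claim also holds over $U_x$. So the two sides are isomorphic over $U_x\cup U_y$. Outside this set, Lemma \ref{lem:I} applies to both, and Lemma \ref{lem:ext} completes the proof.
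\end{proof}

For $I\subset[n]$, let $\Xi_I\subset X^n\times X^{[k]}$ be the reduced subscheme defined by $\sum_{i\in I}x_i\le\mu(\xi)$. It is empty if $|I|>k$.

\begin{lemma}\label{lem:C}
The object $\Psi_k\cR$ is the complex $\cC$ with terms $\cC^j=\bigoplus_{|I|=j}\cO_{\Xi_I}\otimes\det\C^I$, whose differential is the alternating sum of the restrictions. The complex $\Phi_k\cC$ has amplitude $\ge-d$ at every point.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $|I|=j\le k$. The matchings with first projection $I$ are the injections $I\to[k]$. The group $\fS_k$ permutes them transitively, with stabilizer $\fS_{k-j}$. Each $\cO_{\Delta_M}$ is flat over $X^k$ and pulls back to the structure sheaf of $X^{n-j}\times B_k$. So the terms are given by \S\ref{sec:inv} and (M3). The component $I\to I\cup\{i\}$ of the differential sends $1$ to $\pm1$, hence is the restriction up to this sign.

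The variety $\Xi_I=X^{n-j}\times B_k/\fS_{k-j}$ is Cohen--Macaulay of codimension $2j$. Thus $\cC^j[-j]$ has amplitude $\ge-j$. Over $(x,\sum y_t)$ it vanishes unless $j\le e_x$. By Lemma \ref{lem:amp} and (\ref{eq:d}), the amplitude of $\Phi_k\cC$ is $\ge-e_x-d(y)\ge-d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:match}]
After applying the equivalence $\Phi_n\Psi_n$, the statement reads
$$\Phi_n(\cI_n^{(k)})\simeq\Phi_n\Psi_n\Phi_k\Psi_k(\cR).$$
By Lemma \ref{lem:rec}, the statements for $(n,k)$ and $(k,n)$ are therefore equivalent. We argue by induction on $n+k$, and we may assume $n\ge k$.

Over $U_y$ the complex $\cR$ reduces to $[\cO\to\bigoplus_{i,j}\cO_{\Delta_{ij}}]$. By Lemma \ref{lem:C} with the two factors exchanged, $\Psi_n\cR$ is there the restriction map from $\cO$ to the $k$ pull-backs of $\cO_{\Xi_n}$. These have disjoint supports over $U_y$, so $\Psi_n\cR\simeq\cI_n^{(k)}$ over $U_y$. By Lemma \ref{lem:C} and (M4) we also have, over $U_y$,
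$$\Phi_k\Psi_k\cR\simeq\Big[\cO\to\bigoplus_i\cO_{\bigcup_j\Delta_{ij}}\Big]=\cR,$$
because the unions are disjoint there. Thus the two sides of the proposition agree over $U_y$. By Lemmas \ref{lem:ext}, \ref{lem:I} and \ref{lem:C}, it remains to show that $\Phi_k\cC$ has no cohomology in degrees $>d-2$ at a point $(x,y)$ with $e_y\ge2$.

1) \emph{The coordinates of $(x,y)$ are not all equal.} Suppose that the distinct points among them occur $n_s$ times in $x$ and $k_s$ times in $y$. Choose disjoint analytic neighbourhoods of these points. Over the resulting neighbourhood of $(x,y)$, the complex $\cR$ is the exterior product of the $\cR_{n_s,k_s}$. Likewise $X^{[k]}$ and $B_k$ are the products of the corresponding spaces for the $k_s$, and $\fS_k$ is replaced by $\prod\fS_{k_s}$. So $\Phi_k\Psi_k\cR$ is, analytically near $(x,y)$, the exterior product of the complexes $\Phi_{k_s}\Psi_{k_s}\cR_{n_s,k_s}$. By induction and Lemma \ref{lem:amp}, the $s$-th factor lies in degrees $\le\max(n_s-1,0)$. These bounds add up to $d(x)$, and $d(x)\le d-2$ by (\ref{eq:d}).

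2) \emph{All the coordinates are equal.} Then $n\ge k\ge2$ and $d-2=n+k-3$. Replace $X$ by an affine neighbourhood of the point, and regard the $\cC^j$ as quasi-coherent sheaves on $X^{[k]}$. Then $\cC^j$ is a sum of copies of $\Gamma(X^{n-j},\cO)\otimes P^{\fS_{k-j}}$. The cohomology of $\Phi_k\cC$ is the abutment of
$$E_1^{j,i}=H^i(X^{[k]},P\otimes\cC^j),\qquad0\le j\le k .$$
The fibres of $\mu$ have dimension $\le k-1$, so $H^i$ vanishes for $i\ge k$ and $H^{k-1}$ is right exact. The bundle $P$ is globally generated, because $B_k$ is closed in $X^{[k]}\times X^k$. Hence so is $\cC^j$, and $P\otimes\cC^j$ is a quotient of a sum of copies of $P$. Since $H^{k-1}(P)=0$ by (M4), we get $E_1^{j,i}=0$ for $i\ge k-1$.

If $n>k$, the remaining terms have $i+j\le2k-2\le n+k-3$. If $n=k$, each component of $\cC^{k-1}\to\cC^k$ is, up to sign, the multiplication $\Gamma(X,\cO)\otimes P\to P$. This map has an $\cO_{X^{[k]}}$-linear section. So $E_2^{k,i}=0$, and the remaining terms have $i+j\le2k-3=n+k-3$.
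\end{proof}

\section{Direct images of products of tautological bundles}\label{sec:dir}

This section is devoted to the following result.

\begin{proposition}\label{prop:filt}
The object $\Psi_n^{-1}(\bF^{[n]})$ is a sheaf. It has a finite equivariant decreasing filtration whose $j$-th graded piece is $\bigoplus_{I\subset[n],\,|I|=j}\cH_I(\bF)$. For $I\ne\emptyset$, the sheaf $\cH_I(\bF)$ has homological dimension at most $|I|-1$.
\end{proposition}

For $l=1$ this is in \cite{Kr3}. Over the affine plane, the first assertion is a vanishing statement conjectured by Haiman \cite[\S3]{Ha2}. The vanishing part of the next lemma is also contained in \cite{BL}.

For $I\subset[n]$ and $S\subset[l]$, let $Y_{I,S}\subset X^n\times X^l$ be the reduced subscheme defined by $\sum_{i\in I}x_i\le\sum_{t\in S}y_t$. It is empty if $|I|>|S|$, and $Y_{I',S'}\subset Y_{I,S}$ for $I'\supset I$ and $S'\subset S$.

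\begin{lemma}\label{lem:Y}
For $\Xi_I\subset X^n\times X^{[l]}$, the natural map $\cO\to\Phi_l(\cO_{\Xi_I})$ induces an isomorphism $\cO_{Y_{I,[l]}}\simeq\Phi_l(\cO_{\Xi_I})$.
\end{lemma}

\begin{proof}[Proof of the lemma]
We use induction on $|I|\le l$, the case $I=\emptyset$ being (M4). We may assume $I=[n]$. By Proposition \ref{prop:match} and Lemma \ref{lem:amp}, the complex $\Phi_l\cC$ has no cohomology in degrees $\ge n$. By induction, $\Phi_l\cC^j$ is a sheaf for $j<n$. The spectral sequence of the complex $\cC$ then shows that $\Phi_l\cC^n$ is a sheaf and that $\Phi_l\cC^{n-1}\to\Phi_l\cC^n$ is surjective. Each summand of $\Phi_l\cC^{n-1}$ is generated by $1$, so $\cO\to\Phi_l(\cO_{\Xi_I})$ is surjective.

The target is the direct image of the structure sheaf of $\Xi_I\times_{X^{[l]}}B_l$. This scheme is finite, flat and generically \'etale over $B_l$, hence reduced. Its image in $X^n\times X^l$ is $Y_{I,[l]}$, which identifies the kernel.
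\end{proof}

Give $\Lambda\C^n$, with basis $\theta_I$ in degree $|I|$, the differential $(\sum\theta_i)\wedge\cdot\,$. Give $\Lambda\C^l$, with basis $\eta_S$ in degree $-|S|$, the Koszul differential $\eta_t\mapsto1$. On $X^n\times X^l$, the complex $\cO\otimes\Lambda\C^n\otimes\Lambda\C^l$ has the $\fS_n$-equivariant quotient complex
$$\cM=\bigoplus_{I,S}\cO_{Y_{I,S}}\,\theta_I\otimes\eta_S ,$$
whose terms lie in degrees $\le0$. Let $\cO_{\Xi_n}^{(l)}$ be the tensor product of the $l$ pull-backs of $\cO_{\Xi_n}$ to $X^{[n]}\times X^l$. It is a sheaf, finite and flat over $X^{[n]}$.

\begin{lemma}\label{lem:M}
We have $\cM\simeq\Psi_n^{-1}(\cO_{\Xi_n}^{(l)})$, and this complex has cohomology only in degree $0$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Filter $\cM$ by $|S|$. The graded pieces are sums of the complexes $\cG_S[|S|]$, where $\cG_S=\bigoplus_I\cO_{Y_{I,S}}\theta_I$. By Proposition \ref{prop:match} and Lemmas \ref{lem:C} and \ref{lem:Y}, the object $\Psi_n\cG_S$ is isomorphic to the ideal sheaf $\cI^S$, the product of the pull-backs of $\cI_n$ indexed by $S$.

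The restriction $\cG_S\to\cG_\emptyset=\cO$ induces a map $\cI^S\to\cO$ which is an isomorphism outside a subset of codimension $2$. This map is therefore the inclusion multiplied by a unit. We use it to identify $\Psi_n\cG_S$ with $\cI^S\subset\cO$. The restrictions $\cG_S\to\cG_{S'}$ then induce the inclusions $\cI^S\subset\cI^{S'}$. So the spectral sequence of the filtration on $\Psi_n\cM$ has a single row, namely the tensor product of the $l$ pull-backs of $[\cI_n\to\cO]$. This row is a resolution of $\cO_{\Xi_n}^{(l)}$, which proves the first assertion.

Finally, $\cM$ lies in degrees $\le0$, while $\Psi_n^{-1}$ of a sheaf lies in degrees $\ge0$ by (\ref{eq:dual}).
\end{proof}

Write $\overline\cM$ for the cohomology sheaf of $\cM$. For a map $f:[l]\to[n]$, let $\Gamma_f\subset X^n\times X^l$ be the graph $\{y_t=x_{f(t)}\text{ for all }t\}$. Let $e_{it}$ be the section of $\bigoplus_f\cO_{\Gamma_f}$ whose component $f$ is $1$ if $f(t)=i$, and $0$ otherwise.

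\begin{lemma}\label{lem:minor}
There is an equivariant injection $\overline\cM\to\bigoplus_f\cO_{\Gamma_f}$ which sends $\theta_I\otimes\eta_S$, for $|I|=|S|=j$, to $(-1)^{j(j+1)/2}\det(e_{it})_{i\in I,\,t\in S}$.
\end{lemma}

\begin{proof}[Proof of the lemma]
The component $f$ of this minor vanishes unless $f$ maps $S$ bijectively to $I$, and in that case $\Gamma_f\subset Y_{I,S}$. So the formula defines an equivariant map on $\cM^0$. Suppose $|S|=|I|+1$, and add to the matrix $(e_{it})_{i\in I,\,t\in S}$ a first row with entries $1=\sum_ie_{it}$. We may compute its determinant by linearity in this row or by expansion along it. The equality of the two results says that the differential of $\theta_I\otimes\eta_S$ maps to zero. So the map factors through $\overline\cM$.

By Lemma \ref{lem:M} and (\ref{eq:dual}), $\overline\cM$ is finite over $X^n$, and as an $\cO_{X^n}$-module it is the direct image of a vector bundle of rank $n^l$ on $B_n$. It is therefore torsion-free of rank $n^l$. Where the $x_i$ are distinct, the $n^l$ graphs are disjoint and the empty minor $1$ generates the target. Thus our map is generically bijective, hence injective.
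\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filt}]
Now filter $\cM$ by $|I|$. The graded pieces are sums of the complexes $\cY_I=\bigoplus_S\cO_{Y_{I,S}}\theta_I\otimes\eta_S$, and $\cY_I$ is pulled back from $X^I\times X^l$.

We show by induction on $|I|$ that $\cY_I$ has cohomology only in degree $0$. We may take $I=[n]$. In the exact sequence
\begin{equation}\label{eq:Q}
0\to\cY_{[n]}\to\cM\to\cQ\to0,
\end{equation}
the complex $\cM$ has cohomology only in degree $0$ by Lemma \ref{lem:M}, and so does $\cQ$ by induction. Since $\cY_{[n]}$ has no terms in positive degrees, the assertion follows. Moreover the cohomology sheaf of $\cY_{[n]}$ injects into $\overline\cM$. By Lemma \ref{lem:minor}, it is the submodule of $\bigoplus_f\cO_{\Gamma_f}$ generated by the minors of size $n$.

We tensor with $F_1\boxtimes\dots\boxtimes F_l$ and take the direct image on $X^n$. This is exact on our sheaves, whose supports are finite over $X^n$. By Lemma \ref{lem:M} it turns $\overline\cM$ into $\Psi_n^{-1}(\bF^{[n]})$. It turns $\cY_I$ into $\cH_I(\bF)$, since the sections (\ref{eq:gen}) are the products of the minors of size $|I|$ with $s_1\boxtimes\dots\boxtimes s_l$. This gives the filtration.

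For $n\ge1$, the sheaf $\Psi_n^{-1}(\bF^{[n]})$ has homological dimension $\le n-1$ by Lemma \ref{lem:amp}. By induction on $n$, so does its quotient by $\cH_{[n]}(\bF)$, which is filtered by the $\cH_I(\bF)$ with $|I|<n$. Hence so does $\cH_{[n]}(\bF)$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

There are three steps.

1) \emph{The spectral sequence.} The equivalence $\Psi_m$ turns the tensor product with $A^{\boxtimes m}$ into the tensor product with $\cD_A$. Hence
$$H^*(X^{[m]},N_m)=\Ext^*_{X^m}\big(\Psi_m^{-1}(\bE^{[m]}),\Psi_m^{-1}(\bF^{[m]})\otimes A^{\boxtimes m}\big)^{\fS_m}.$$
The filtrations of Proposition \ref{prop:filt} on the two arguments give a spectral sequence with first page
$$\Big(\bigoplus_{I,J\subset[m]}\Ext^*_{X^m}\big(\cH_I(\bE),\cH_J(\bF)\otimes A^{\boxtimes m}\big)\Big)^{\fS_m},$$
the term $(I,J)$ lying in the column $|J|-|I|$. Group the terms according to the set $I\cup J$. By \S\ref{sec:inv}, the sets with $r$ elements contribute the $\fS_r\times\fS_{m-r}$-invariants of the sum over $I\cup J=[r]$. By the K\"unneth formula this contribution is $W_r\otimes S^{m-r}H^*(A)$. If $k,l\le1$, the nonzero terms have $|I|=k$ and $|J|=l$, so there is only one column.

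2) \emph{Vanishing and sections.} Consider the finitely many nonzero sheaves $\mathcal Ext^i(\cH_I(\bE),\cH_J(\bF))$ on the varieties $X^r$, $r\le k+l$. By Proposition \ref{prop:filt} they all have $i<\max(k,1)$. By Fujita's theorem \cite[Theorem 1.4.35]{La}, there is an ample $A_0$ with the following property: whenever $A\otimes A_0^{-1}$ is nef, neither $A$ nor the twists of these sheaves by $A^{\boxtimes r}$ have higher cohomology. For such $A$ and every $m$, the first page lies in total degrees $0\le i<\max(k,1)$. This proves i). If $k\le1$, the first page lies in total degree $0$, so all differentials vanish. This proves ii).

3) \emph{Optimality.} Let $1\le k\le m$. If $A$ is ample, $\cD_A$ is the pull-back of an ample bundle on $S^mX$. By the Leray spectral sequence and Serre's theorems, it suffices to show that $R^{k-1}\mu_*((\bE^{[m]})^\vee\otimes\bF^{[m]})\ne0$. We replace $X$ by an affine open set on which $\omega_X$ and all the $E_s$ and $F_t$ are trivial, and on which the ideal of some point $o$ has two generators. The trace splits $\cO^{[m]}$ as $\cO\oplus\cO^{[m]}_0$. So it is enough to treat the bundle $(\cO^{[m]\vee})^{\otimes k}$.

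We use Haiman's presentation of the punctual Hilbert scheme \cite[\S2]{Ha2}. On $\Xi_k$, evaluation of the functions of trace zero and of the two generators defines a map $\cO_0^{[k]}\oplus\cO^2\to\cO_{\Xi_k}$ from a bundle of rank $k+1$. Its zero scheme $Z$ lies in $X^{[k]}\times\{o\}$ and is supported on $\mu^{-1}(k\cdot o)$. So $Z$ is projective of dimension $k-1$, and it is a local complete intersection in the Cohen--Macaulay scheme $\Xi_k$. By adjunction,
$$\omega_Z\simeq\big(\omega_{\Xi_k}\otimes\Lambda^{k-1}\cO_0^{[k]\vee}\big)|_Z .$$
The direct image of $\omega_{\Xi_k}$ on $X^{[k]}$ is $\cO^{[k]\vee}$. Hence $\omega_Z$ is a quotient of $(\cO^{[k]\vee})^{\otimes k}|_Z$.

Adding $m-k$ fixed distinct points different from $o$ embeds $Z$ in $X^{[m]}$, and $\cO^{[k]}|_Z$ becomes a direct summand of $\cO^{[m]}|_Z$. We obtain a surjection $(\cO^{[m]\vee})^{\otimes k}\to\omega_Z$. The support of $Z$ is a whole fibre of $\mu$, of dimension $k-1$, so $R^{k-1}\mu_*$ is right exact near its image. Since $H^{k-1}(Z,\omega_Z)=H^0(\cO_Z)^\vee\ne0$, the theorem is proved. \qed

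\section{The unit morphism}\label{sec:unit}

Fix $m$, and let $k\le l$. We study the complex
$$\cK_{k,l}=\pr_*\big((\cI_m^{(k)})^\vee\otimes\cI_m^{(l)}\big)\in D(X^k\times X^l),$$
where $\pr$ is the projection from $X^{[m]}\times X^k\times X^l$. Put $\cK^0_{k,l}=0$ for $k<l$, and $\cK^0_{k,k}=\bigoplus_{\sigma\in\fS_k}\cO_{\Gamma_\sigma}^\vee$, where $\Gamma_\sigma\subset X^k\times X^k$ is the graph of $\sigma$. Our goal is:

\begin{proposition}\label{prop:K}
{\rm i)} There is a morphism $\cK^0_{k,l}\otimes S^mH^*(\cO_X)\to\cK_{k,l}$ whose cone has amplitude $\ge2m+1-q-2k-2l$ everywhere. It is an isomorphism if $p_g=0$ and $m\ge k+l+q$.

{\rm ii)} If $X$ is a K3 surface and $m\ge2k-1$, then $\cK_{k,k}\simeq\bigoplus_{j=0}^{m-k}\cK^0_{k,k}[-2j]$.
\end{proposition}

\begin{proof}[Proof of the proposition]
We proceed in five steps.

1) \emph{Reduction to $X^{[k]}\times X^{[l]}$.} Let $\cL=\pr_*((\cI_k^{(m)})^\vee\otimes\cI_l^{(m)})^{\fS_m}$, where $\pr$ is now the projection from $X^m\times X^{[k]}\times X^{[l]}$ to the last two factors. By (\ref{eq:pair}), Lemma \ref{lem:rec} and (\ref{eq:dual}),
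$$\cK_{k,l}\simeq\Psi_k^{-1}\Phi_l(\cL),$$
with $\Psi_k^{-1}$ acting on the first factor and $\Phi_l$ on the second. By base change and the K\"unneth formula, the derived fibre of $\cL$ at $(\xi,\zeta)$ is $S^m\Ext^*(I_\xi,I_\zeta)$.

If $k=l$, let $\Delta$ be the diagonal of $X^{[k]}\times X^{[k]}$. Applying $\Phi_k$ to the first factor of $\cO_\Delta$ gives $\cO_{B_k}$. Applying $\Psi_k$ to the second factor of $\bigoplus_\sigma\cO_{\Gamma_\sigma}$ gives the same sheaf. Dualizing by means of (\ref{eq:dual}), we find $\Psi_k^{-1}\Phi_k(\cO_\Delta^\vee)\simeq\cK^0_{k,k}$.

Put $\cL^0=\cO_\Delta^\vee$ if $k=l$, and $\cL^0=0$ otherwise. We shall construct a morphism
$$u:\cL^0\otimes S^mH^*(\cO_X)\to\cL$$
whose cone has amplitude $\ge\beta=2m+1-q-k-l$, and is zero if $p_g=0$ and $m\ge k+l+q$. By Lemma \ref{lem:amp} this implies i).

2) \emph{Construction of $u$.} Only the case $k=l$ needs attention. Let $\Theta:D(X^{[k]})\to D(X^m)$ be the functor with kernel $\cI_k^{(m)}$, and $\Theta^R$ its right adjoint. The unit $\mathrm{id}\to\Theta^R\Theta$ is induced by a morphism of kernels \cite{CW}. Twist this morphism by $\omega_{X^{[k]}}^{-1}[-2k]$ and project to the $\fS_m$-invariants. We obtain a morphism $\cO_\Delta^\vee\to\cL$. Combining it with the action of $H^*(X^m,\cO)^{\fS_m}=S^mH^*(\cO_X)$ on $\cL$ defines $u$.

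3) \emph{Points with $\xi\ne\zeta$.} Put $e_i=\dim\Ext^i(I_\xi,I_\zeta)$. A nonzero map $I_\xi\to I_\zeta$ would force $\zeta\subset\xi$, so $e_0=0$ because $k\le l$. Serre duality gives $e_2=\dim\Hom(I_\zeta,I_\xi\otimes\omega_X)\le p_g$. Since $\chi(I_\xi,I_\zeta)=1-q+p_g-k-l$, we get $e_1\le k+l+q-1$. So $S^m\Ext^*(I_\xi,I_\zeta)$ lies in degrees $\ge2m-e_1\ge\beta$. It is zero if $e_2=0$ and $m>e_1$, and in particular if $p_g=0$ and $m\ge k+l+q$.

4) \emph{Points with $\xi=\zeta$.} Let $R=\Ext^*(I_\xi,I_\xi)$, and let $T_\xi$ be the tangent space of $X^{[k]}$ at $\xi$. The trace and the Kodaira--Spencer map give $R=T_\xi[-1]\oplus H^*(\cO_X)$ \cite[\S\S4.5, 10.2]{HL}. By adjunction, the fibre of the unit at $(\xi,\xi)$ is the algebra homomorphism induced by $\Theta$,
$$\Lambda^*T_\xi=\Ext^*(\C_\xi,\C_\xi)\to\Ext^*(I_\xi^{\boxtimes m},I_\xi^{\boxtimes m})=R^{\otimes m}.$$
In degree one this is the Kodaira--Spencer map of the family $\cI_k^{(m)}$ \cite[Lemma 4.4]{Br}, that is, $v\mapsto\tilde v$. Thus the fibre of $u$ is the multiplication map
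\begin{equation}\label{eq:mult}
\Lambda^*T_\xi\otimes S^mH^*(\cO_X)\to S^mR .
\end{equation}
Choose a basis of $R^+$ consisting of a basis of $T_\xi$ followed by one of $H^{>0}(\cO_X)$. By Lemma \ref{lem:pbw} for $H^*(\cO_X)$, the source of (\ref{eq:mult}) has a basis indexed by certain monomials, among them all those of length $\le m$. By Lemma \ref{lem:pbw} for $R$, the latter map to a basis of the target. So (\ref{eq:mult}) is surjective, and its kernel has the same graded dimension as the span of the remaining basis elements. These have length $\ge m+1$. At most $2k+q$ of their factors have degree one, and the others have degree two. Hence the kernel lies in degrees $\ge2m+2-2k-q$, and the cone lies in degrees $\ge\beta$. If $p_g=0$ and $m\ge2k+q$, there are no remaining basis elements. This proves i).

5) \emph{K3 surfaces.} Let $w$ span $H^2(\cO_X)$, and restrict $u$ to $\cO_\Delta^\vee\otimes\langle1,\tilde w,\dots,\tilde w^{m-k}\rangle$. We check on fibres that this restriction is an isomorphism. For $\xi\ne\zeta$ we have $e_0=e_2=0$ and $e_1=2k-2<m$, so both fibres vanish.

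For $\xi=\zeta$, the product $R^1\otimes R^1\to R^2=\C w$ is alternating and nondegenerate \cite[Chapter 10]{HL}. So $R$ is isomorphic to the cohomology algebra of a smooth projective curve $C$ of genus $k$, and $S^mR\simeq H^*(S^mC,\C)$. Since $m\ge2k-1$, the Abel--Jacobi map makes $S^mC$ a $\PP^{m-k}$-bundle over the Jacobian. The map $\Lambda^*T_\xi\to S^mR$ is the pull-back from the Jacobian, and $\tilde w$ restricts to a nonzero multiple of the hyperplane class on the fibres (see \cite{Ma}). By the Leray--Hirsch theorem, $S^mR$ is free over $\Lambda^*T_\xi$ with basis $1,\tilde w,\dots,\tilde w^{m-k}$. This proves ii).
\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:pf2}

Put $G_s=\cO_X$ for $1\le s\le a$ and $G_s=\omega_X$ for $a<s\le k$. On $X^{[m]}$ consider the complexes
$$\mathbb T_s=\pr_{1*}(\cI_m^\vee\otimes\cI_m\otimes\pr_2^*G_s)[1],\qquad\mathbb F_t=\pr_{1*}(\cI_m\otimes\pr_2^*F_t)[1].$$
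The trace splits $\mathbb T_s$ as
\begin{equation}\label{eq:split}
\mathbb T_s\simeq T_s\oplus\big(H^*(G_s)[1]\otimes\cO\big).
\end{equation}
Here $T_s=T$ for $s\le a$ by the Kodaira--Spencer isomorphism, and $T_s=\Omega$ for $s>a$ by Serre duality. There are also exact triangles
\begin{equation}\label{eq:tri}
H^*(F_t)\otimes\cO\to F_t^{[m]}\to\mathbb F_t .
\end{equation}
Let $S\subset[l]$ have $j$ elements, and define $\delta:X^k\times X^j\to X^k\times X^{k+j}$ by $\delta(x,y)=(x,(x,y))$. Base change and the K\"unneth formula give
\begin{equation}\label{eq:contr}
H^*\Big(X^{[m]},\bigotimes_s\mathbb T_s\otimes\bigotimes_{t\in S}\mathbb F_t\Big)\simeq H^*\big(X^{k+j},\delta^*\cK_{k,k+j}\otimes G_S\big)[k+j],
\end{equation}
where $G_S$ is the exterior product of $G_1,\dots,G_k$ and of the $F_t$ with $t\in S$.

\begin{lemma}\label{lem:cyc}
For $S=\emptyset$, replacing $\cK_{k,k}$ by $\cK^0_{k,k}$ on the right side of {\rm(\ref{eq:contr})} gives $\bigoplus_\sigma\bigotimes_c\widetilde V_c$. Here $\widetilde V_c=V_c$ if $c$ has length $\ge2$, and $\widetilde V_c=V_c\oplus H^*(G_s)[1]$ if $c=(s)$.
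\end{lemma}

\begin{proof}[Proof of the lemma]
We have $\cO_{\Gamma_\sigma}^\vee=\cO_{\Gamma_\sigma}\otimes\omega_{X^k}^{-1}[-2k]$, and $\delta^*\cO_{\Gamma_\sigma}$ is an exterior product over the cycles of $\sigma$. Consider a cycle $c$ of length $r$ containing $\alpha$ elements of $[a]$. Its factor is the tensor product of the pull-backs of the diagonal of $X^2$ by the maps $(x_1,x_2),\dots,(x_r,x_1)$ from $X^r$. The first $r-1$ of these cut out the small diagonal $X$ transversally. The last one restricts to it as the derived self-intersection of the diagonal of $X^2$. By the Hochschild--Kostant--Rosenberg theorem \cite{Ye}, this is $\bigoplus_p\Omega_X^p[p]$. Since $\bigotimes_{s\in c}(G_s\otimes\omega_X^{-1})=\omega_X^{-\alpha}$, the cycle contributes
$$\bigoplus_{p=0}^2H^*(\Omega_X^p\otimes\omega_X^{-\alpha})[p-r].$$
For $c=(s)$, the term $p=2$ is $H^*(G_s)[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
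Put $\gamma=2m+1-q-5k-3l$. By Proposition \ref{prop:K} i), the space (\ref{eq:contr}) lies in degrees $\ge\gamma$ if $S\ne\emptyset$. For $S=\emptyset$, it receives a map from $S^mH^*(\cO_X)\otimes\bigoplus_\sigma\bigotimes_c\widetilde V_c$ whose cone lies in degrees $\ge\gamma$. Tensoring the triangles (\ref{eq:tri}) together, we obtain in degrees $<\gamma$
\begin{equation}\label{eq:full}
H^*\Big(X^{[m]},\bigotimes_s\mathbb T_s\otimes\bF^{[m]}\Big)\simeq S^mH^*(\cO_X)\otimes\bigotimes_tH^*(F_t)\otimes\bigoplus_\sigma\bigotimes_c\widetilde V_c .
\end{equation}
If $p_g=0$ and $m\ge2k+l+q$, all the error terms vanish, and (\ref{eq:full}) holds in every degree.

It remains to remove the trace parts. For $K\subset[k]$, let $\widetilde P_K(z)$ be the Poincar\'e polynomial of $H^*(\bigotimes_{s\in K}\mathbb T_s\otimes\bF^{[m]})$. Let $g_s\in z^{-1}\mathbb Z[z]$ be that of $H^*(G_s)[1]$. By (\ref{eq:split}) and inclusion--exclusion, the Poincar\'e polynomial of $H^*(\bigotimes_sT_s\otimes\bF^{[m]})$ is
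\begin{equation}\label{eq:ie}
\sum_{K\subset[k]}\widetilde P_K\prod_{s\notin K}(-g_s).
\end{equation}
Formula (\ref{eq:full}) for the set $K$ determines $\widetilde P_K$ in degrees $<\gamma+5(k-|K|)$. It therefore determines the corresponding term of (\ref{eq:ie}) in degrees $<\gamma$. In case ii) it determines this term completely. Regard a permutation of $K$ as a permutation of $[k]$ fixing the other elements. The sum (\ref{eq:ie}) then subtracts $g_s$ from the factor attached to each fixed point $s$. By Lemma \ref{lem:cyc}, this replaces every $\widetilde V_c$ by $V_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $b=l=0$. For a cycle of length $r$, the Poincar\'e polynomial of $\widetilde V_c$ is $z^rh$. Also $g_s=z+z^{-1}$. The sum of $h^{\#\{\text{cycles of }\sigma\}}$ over $\sigma\in\fS_j$ is $h(h+1)\cdots(h+j-1)$. So for $|K|=j$, Proposition \ref{prop:K} ii) and Lemma \ref{lem:cyc} give
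$$\widetilde P_K=(1+z^2+\dots+z^{2(m-j)})\,z^j\,h(h+1)\cdots(h+j-1).$$
Substituting in (\ref{eq:ie}) gives the result.
\end{proof}

\begin{remark}
The spectral sequence of Theorem \ref{thm:1} cannot in general be replaced by a direct sum formula, whatever spaces independent of $m$ are used in place of the $W_r$. Take $X=\PP^2$, $A=\cO$, $k=0$ and $\bF=(\cO(-2),\cO(-2))$. Such a formula would make $\dim H^*(X^{[m]},\bF^{[m]})$ a nondecreasing function of $m$. But this dimension is $3$ for $m=1$, and it is $0$ for $m\ge2$ by Theorem \ref{thm:2} ii). Note also that our proof gives no effective choice of the bundle $A_0$ in Theorem \ref{thm:1}.
\end{remark}

\end{document}
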